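\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\cM}{\mathscr{M}}

\title{A short proof of the Hough--Nielsen theorem on covering systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, which can be checked by hand, that the moduli of a
distinct covering system cannot all be coprime to 6.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cM$ be a finite set of integers greater than 1. Residue classes
\[
 a_m \bmod m, \qquad m \in \cM,
\]
one to each modulus, form a distinct covering system if their union is $\zed$.
These systems go back to Erd\H{o}s \cite{E50}, whose minimum modulus problem was
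settled when Hough \cite{H15} showed that their least modulus is bounded. The
question of Erd\H{o}s and Selfridge, whether the moduli can all be odd, is to our
knowledge still open. Towards it, Hough and Nielsen \cite{HN19} proved the
following.

\begin{theorem}\label{main_theorem}
In any distinct covering system, some modulus is a multiple of $2$ or of $3$.
\end{theorem}

Their proof combines Shearer's theorem and a clique form of the Lov\'{a}sz Local
Lemma with explicit prime number estimates and numerical optimization. The
simplest earlier proof that we know is due to Balister, Bollob\'{a}s, Morris,
Sahasrabudhe and Tiba \cite[Theorem 1.4]{BBMST22}, whose distortion method shows
that the least common multiple of the moduli is divisible by 2, 9 or 15. It needs
a parameter to be tuned at each prime, a termination criterion resting on an
explicit lower bound for the $k$th prime, and a computer calculation to reach that
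criterion, see \cite[Section 6]{BBMST22}. Dai, Li, Li and Yi \cite{DLLY26} have
recently obtained divisibility by 2 or 45, adding to the distortion method a
convex comparison theorem and further computation.

The proof given here consists of one lemma, five divisions and a comparison of two
cubic polynomials. It uses no computer, and all that it needs to know about the
large primes is that they are coprime to 30. Appendix \ref{odd_appendix}, which is
not needed for Theorem \ref{main_theorem}, shows that the same argument gives hand
proofs of \cite[Theorem 1.4]{BBMST22} and of the square-free case of the
Erd\H{o}s--Selfridge problem \cite{BBMST21}.

\section{Set-up}
Fix the classes $a_m \bmod m$, $m \in \cM$, and let $Q$ be the least common
multiple of the moduli. For $q \geq 1$ put
\[
 R(q) = \{x \in \zed/q\zed : x \not\equiv a_m \bmod m
 \text{ for all } m \in \cM \text{ with } m \mid q\}.
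\]
The classes fail to cover $\zed$ exactly when $R(Q)$ is non-empty.

By a \emph{counting function} modulo $q$ we mean a function on $\zed/q\zed$ of the
form
\[
 N(x) = \#\{d \mid q : x \equiv b_d \bmod d\},
\]
where an arbitrary integer $b_d$ is chosen for each positive divisor $d$ of $q$,
including $d=1$. Define
\[
 \beta(q) = \min_{\mu} \max_{N} \E_\mu N^2,
\]
where $\mu$ runs over the probability measures on $R(q)$ and $N$ over the finitely
many counting functions modulo $q$. The minimum is attained, by compactness,
unless $R(q)$ is empty, in which case we set $\beta(q) = \infty$. Since
$1 \notin \cM$ we have $\beta(1) = 1$.

The following lemma controls $\beta$ when a new prime is brought in.

\begin{lemma}\label{growth_lemma}
Let $p$ be a prime not dividing $q$, and let $e \geq 0$ be an integer. Let $u$ and
$B$ be real numbers with $0 < u \leq p-1$ and $\beta(q) \leq B < u^2$. Then
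\[
 \beta(qp^e) \leq F(u,B) := \frac{(u^2+3u+8)B}{u^2-B}.
\]
\end{lemma}

We prove it in Section \ref{fiber_section}.

\section{Overview of the argument}\label{overview_section}
Let $p_1 = 5, p_2 = 7, p_3 = 11, \dots$ be the primes from 5 on, and let $Q_i$ be
the largest divisor of $Q$ whose prime factors are all less than $p_i$. Thus
$Q_{i+1} = Q_i p_i^{e}$ for some $e \geq 0$, and $Q_i = Q$ for large $i$. In
Sections \ref{initial_section} and \ref{large_section} we exhibit numbers $u_i$
and $B_i$ with $B_1 = 1$ and
\begin{equation}\label{conditions}
 0 < u_i \leq p_i - 1, \qquad B_i < u_i^2, \qquad F(u_i,B_i) \leq B_{i+1}
 \qquad (i \geq 1).
\end{equation}
Theorem \ref{main_theorem} follows. Indeed, if all moduli are coprime to 6 then
$Q_1 = 1$, so that Lemma \ref{growth_lemma} gives $\beta(Q_i) \leq B_i$ for every
$i$ by induction. Hence $\beta(Q)$ is finite and $R(Q)$ is non-empty.

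The framework is borrowed. Sieving fiber by fiber, while carrying a measure on the
uncovered set, is the method of \cite{H15} and \cite{HN19}. Taking one prime at a
time, using the second moment of the covered proportion $\alpha$ of a fiber, and
reducing to a recursion in one variable are ideas of \cite{BBMST22}. That linear
growth of the primes with slope above 3 suffices for convergence is seen in
\cite[Theorem 1.4]{BBMST21}. Nor do we claim the statistic $\max_N \E_\mu N^2$ as
new. It is what the second bias statistic of \cite{H15} is designed to bound, and
we have a recollection, but no reference, of its direct use in informal notes on
the Erd\H{o}s--Selfridge problem.

What we believe to be new is the weight $1+\alpha$ that we place on the uncovered
points of a fiber, and the cancellation that it produces. In \cite{BBMST22} one
chooses $\delta \leq \frac12$ at each prime $p$. The mass lost is then bounded by
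$\E\alpha^2/(4\delta(1-\delta))$, and the second moment bound grows by a factor of
about $1 + 3/((1-\delta)p)$. The first of these is best at $\delta = \frac12$ and
the second at $\delta = 0$, which is why an optimization is needed. Our weight
achieves both at once: the loss is $\E\alpha^2$ and the growth factor is
$1 + 3/p + O(1/p^2)$. The reason is that the mass lost from a fiber also lowers
the second moment there, and this nearly pays for the extra weight. (A related
saving, on fibers where $\alpha$ is small, is obtained by other means in
\cite{DLLY26}.) Since $3 \cdot \frac{8}{30} < 1$, we can then afford to treat
every large integer coprime to 30 as though it were prime.

\section{Reweighting the fibers}\label{fiber_section}

\begin{proof}[Proof of Lemma \ref{growth_lemma}]
Let $\mu$ be a measure attaining $\beta(q)$, and write $\E$ for $\E_\mu$. By
Cauchy--Schwarz,
\begin{equation}\label{pair_bound}
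 \E(LL') \leq B \qquad \text{for all counting functions $L, L'$ modulo $q$.}
\end{equation}
Put $t = 1/u$. In sums, the indices $j$ and $k$ run from 1 to $e$. Summing
geometric series gives
\begin{equation}\label{geometric}
 \sum_k p^{-k} \leq t, \qquad
 \sum_{j<k} p^{-k} = \sum_{j<k} p^{-j}p^{-(k-j)} \leq t^2.
\end{equation}
Using the Chinese Remainder Theorem, write residues modulo $qp^e$ as pairs $(x,y)$
with $x \in \zed/q\zed$ and $y \in \zed/p^e\zed$. If $(x,y) \in R(qp^e)$ then
$x \in R(q)$. For $x \in R(q)$ let $\alpha(x) \in [0,1]$ be the proportion of $y$
for which $(x,y) \notin R(qp^e)$. Define a measure $\nu$ on $R(qp^e)$ by
\[
 \nu(x,y) = \frac{1+\alpha(x)}{p^e}\,\mu(x).
\]
It gives the fiber above $x$ the mass $(1-\alpha(x)^2)\mu(x)$.

\medskip
\emph{The total mass.} A covered point above $x \in R(q)$ lies in a class of
modulus $dp^k \in \cM$ with $d \mid q$ and $1 \leq k \leq e$. This class covers a
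proportion $p^{-k}$ of the fiber if $x \equiv a_{dp^k} \bmod d$, and misses the
fiber otherwise. Let $L_k$ be the counting function modulo $q$ with
$b_d = a_{dp^k}$ when $dp^k \in \cM$, and $b_d = 0$ for the other $d$. This is
where we use that each modulus has only one class. Then
$\alpha \leq \sum_k p^{-k}L_k$, so that by (\ref{pair_bound}) and
(\ref{geometric}),
\begin{equation}\label{mass}
 \nu(R(qp^e)) = 1 - \E\alpha^2 \geq 1 - t^2B > 0.
\end{equation}

\medskip
\emph{The second moment.} Let $N$ be any counting function modulo $qp^e$, given by
residues $b_{dp^k}$. For $0 \leq k \leq e$ set
\begin{align*}
 N_k(x) &= \#\{d \mid q : x \equiv b_{dp^k} \bmod d\},\\
 n_k(x,y) &= \#\{d \mid q : x \equiv b_{dp^k} \bmod d,\;
 y \equiv b_{dp^k} \bmod p^k\}.
\end{align*}
Each $N_k$ is a counting function modulo $q$. We have $n_0 = N_0$ and
$N = n_0 + \dots + n_e$, so
\[
 N^2 = N_0^2 + \sum_k (2n_0n_k + n_k^2) + 2\sum_{j<k} n_jn_k.
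\]
Fix $x \in R(q)$. The average of $n_k$ over all $y$ is $p^{-k}N_k$, and
$n_j \leq N_j$. Hence for $0 \leq j \leq k$ the average of $n_jn_k$ is at most
$p^{-k}N_jN_k$. Now sum $N^2\nu$ over the fiber above $x$. The term $N_0^2$ does
not depend on $y$, so it is multiplied by the mass of the fiber. In the remaining
terms, which are non-negative, we extend the sum to all $y$. Using
$1+\alpha \leq 2$ in the double sum, and then summing over $x$, we find
$\int N^2\, d\nu \leq \E H$, where
\[
 H = (1-\alpha^2)N_0^2 + (1+\alpha)\sum_k p^{-k}(2N_0N_k + N_k^2)
 + 4\sum_{j<k} p^{-k}N_jN_k.
\]

We remove $\alpha$ by completing two squares. With $T = \sum_k p^{-k}N_k$,
\begin{align*}
 (1+\alpha)(2N_0N_k + N_k^2) &\leq N_0^2 + 2N_k^2 + 4\alpha N_0N_k,\\
 4\alpha N_0T - \alpha^2N_0^2 &\leq 4T^2,
\end{align*}
since the right sides exceed the left by
$\alpha N_0^2 + (1-\alpha)(N_0-N_k)^2$ and $(\alpha N_0 - 2T)^2$ respectively.
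Applying these in turn,
\[
 H \leq N_0^2 + \sum_k p^{-k}(N_0^2 + 2N_k^2) + 4T^2
 + 4\sum_{j<k}p^{-k}N_jN_k.
\]
By (\ref{pair_bound}) and (\ref{geometric}), the four terms on the right have
expectations at most $B$, $3tB$, $4t^2B$ and $4t^2B$. Normalizing $\nu$ to a
probability measure and using (\ref{mass}), we conclude that
\[
 \beta(qp^e) \leq \frac{(1+3t+8t^2)B}{1-t^2B} = F(u,B). \qedhere
\]
\end{proof}

\section{Explicit calculation for the first five primes}\label{initial_section}
For $i \leq 5$ take $u_i = p_i - 1$ and $B_i$ as below, and let $B_6 = 11.625$.
The last column verifies (\ref{conditions}) in this range.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c||r@{\;}l|}
\hline
$i$ & $p_i$ & $u_i^2+3u_i+8$ & $B_i$ & \multicolumn{2}{c|}{$F(u_i,B_i)$}\\
\hline
1 & 5  & 36  & 1    & $36/15$          & $< 2.5$\\
2 & 7  & 62  & 2.5  & $155/33.5$       & $< 4.63$\\
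3 & 11 & 138 & 4.63 & $638.94/95.37$   & $< 6.7$\\
4 & 13 & 188 & 6.7  & $1259.6/137.3$   & $< 9.18$\\
5 & 17 & 312 & 9.18 & $2864.16/246.82$ & $< 11.625$\\
\hline
\end{tabular}
\end{center}

\section{Estimates for the remaining primes}\label{large_section}
For $i \geq 6$ set
\[
 u_i = 18 + \tfrac{15}{4}(i-6), \qquad
 B_i = \tfrac34\left(u_i - \tfrac52\right).
\]
This agrees with $B_6 = 11.625$, and plainly $B_i < u_i^2$.

Let $c_0 < c_1 < \cdots$ be the integers from 19 on that are coprime to 30. The
first eight are
\[
 19,\ 23,\ 29,\ 31,\ 37,\ 41,\ 43,\ 47.
\]
These satisfy $c_j \geq 19 + \frac{15}{4}j$, and since $c_{j+8} = c_j + 30$, so do
all the rest. Hence $p_i \geq c_{i-6} \geq u_i + 1$.

Finally, write $u = u_i$, so that $B_{i+1} = \frac34(u + \frac54)$. The inequality
$F(u,B_i) \leq B_{i+1}$ is equivalent to
\[
 (u^2+3u+8)\left(u - \tfrac52\right) \leq
 \left(u + \tfrac54\right)\left(u^2 - \tfrac34u + \tfrac{15}{8}\right),
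\]
that is, to
\[
 u^3 + \tfrac12u^2 + \tfrac12u - 20 \leq
 u^3 + \tfrac12u^2 + \tfrac{15}{16}u + \tfrac{75}{32},
\]
which holds for all $u>0$. This establishes (\ref{conditions}) for every $i$, and
Theorem \ref{main_theorem} is proved. \qed

\appendix

\section{Two further results on odd moduli}\label{odd_appendix}
The two parts of the next theorem are \cite[Theorem 1.4]{BBMST22} and
\cite[Theorem 1.1]{BBMST21}. Both were first proved with computer assistance.

\begin{theorem}
Suppose that a distinct covering system has only odd moduli, with least common
multiple $Q$. Then \textup{(i)} $9 \mid Q$ or $15 \mid Q$, and \textup{(ii)} $Q$
is not square-free.
\end{theorem}

\begin{proof}
The set $R(3)$ has at least two elements, and a counting function modulo 3 equals
2 at one residue and 1 at the others. The uniform measure on $R(3)$ therefore
shows that $\beta(3) \leq 2.5$.

(i) If this fails then, by Theorem \ref{main_theorem}, $3 \,\|\, Q$ and
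$5 \nmid Q$. Thus $Q_2 = 3$ and $\beta(Q_2) \leq B_2$. The induction of Section
\ref{overview_section}, started from $i=2$, gives $\beta(Q) < \infty$, a
contradiction.

(ii) Suppose that $Q$ is square-free, so that Lemma \ref{growth_lemma} is needed
only for $e \leq 1$. In that case (\ref{geometric}) holds whenever $0 < u \leq p$,
and the sums over $j<k$ are empty. The proof of the lemma thus applies for
$0 < u \leq p$, with $F$ replaced by
\[
 F^*(u,B) = \frac{(u^2+3u+4)B}{u^2-B}.
\]
Since $Q_1$ is 1 or 3, we have $\beta(Q_1) \leq 2.5$. Taking
$u = p = 5, 7, 11, 13, 17, 19, 23$ in turn bounds $\beta(Q_2), \dots, \beta(Q_8)$
by
\[
 4.9,\quad 8.3,\quad 11.7,\quad 15.8,\quad 20,\quad 25,\quad 30.
\]
For $i \geq 8$ set $u_i^* = 24 + \frac{35}{8}(i-8)$ and
$B_i^* = \frac{11}{8}(u_i^* - 2)$. Then $B_8^* > 30$ and $B_i^* < (u_i^*)^2$. Also
$F^*(u_i^*,B_i^*) \leq B_{i+1}^*$, because for $u>0$,
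\[
 \left(u + \tfrac{19}{8}\right)\left(u^2 - \tfrac{11}{8}u + \tfrac{11}{4}\right)
 - (u^2+3u+4)(u-2) = \tfrac{95}{64}u + \tfrac{465}{32} > 0.
\]

It remains to check that $p_i \geq u_i^*$. Let $c_0^* < c_1^* < \cdots$ be the
integers from $p_8 = 29$ on that are coprime to 210. The first 48 are as follows,
with $c_{8r+s}^*$ in row $r$ and column $s$, both counted from 0.
\[
\begin{array}{rrrrrrrr}
 29 & 31 & 37 & 41 & 43 & 47 & 53 & 59\\
 61 & 67 & 71 & 73 & 79 & 83 & 89 & 97\\
 101 & 103 & 107 & 109 & 113 & 121 & 127 & 131\\
 137 & 139 & 143 & 149 & 151 & 157 & 163 & 167\\
 169 & 173 & 179 & 181 & 187 & 191 & 193 & 197\\
 199 & 209 & 211 & 221 & 223 & 227 & 229 & 233
\end{array}
\]
After $35r$ is subtracted from row $r$, the column minima are
$24, 31, 36, 38, 43, 47, 53, 57$, and the minimum of column $s$ is at least
$24 + \frac{35}{8}s$. Since $c_{j+48}^* = c_j^* + 210$, we get
$c_j^* \geq 24 + \frac{35}{8}j$ for all $j$, and so
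$p_i \geq c_{i-8}^* \geq u_i^*$. By induction $\beta(Q_i) \leq B_i^*$ for all
$i \geq 8$. Hence $\beta(Q) < \infty$, again a contradiction.
\end{proof}

\end{document}
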